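\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\a{\alpha} \def\b{\beta} \def\e{\varepsilon} \def\f{\varphi}
\def\s{\sigma} \def\la{\lambda} \def\z{\zeta}
\def\cb{{\mathcal B}} \def\ct{{\mathcal T}} \def\ca{{\mathcal A}}
\def\D{{\mathbb D}} \def\N{{\mathbb N}} \def\T{{\mathbb T}} \def\Z{{\mathbb Z}}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}
\newtheorem{ex}{\sc Example}

\begin{document}
\title[Subordination in M\"obius invariant spaces]
{M\"obius invariant spaces on which all composition operators are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all M\"obius invariant spaces $M(D^p_\mu)$, with $1\le p<\infty$ and $\mu$ rotation invariant, on which every composition operator is bounded. This family contains the Bloch space, $BMOA$, the Besov spaces and all $Q_K$ spaces. For $p<2$ the Bloch space is the only solution. For $p\ge2$ the condition is that a certain sequence of annular masses of $\mu$ dominate each of its own subsequences, up to convolution with a summable sequence. This answers a question of Arazy, Fisher and Peetre for the whole family. The conjectured answer, that it suffices to contain $H^\infty$, fails even for a $Q_K$ space containing $BMOA$. Under a doubling condition we also obtain a converse to Littlewood's subordination principle.
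\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Automatic boundedness of composition operators}
Analytic maps of the unit disk $\D$ into itself will be called \emph{self-maps}, and $C_\f f=f\circ\f$ is the \emph{composition operator} with symbol $\f$. On some spaces of analytic functions all these operators are bounded. For the Hardy and Bergman spaces and for $BMOA$ this follows from Littlewood's subordination principle \cite{Sh}, and for the Bloch space $\cb$ from the Schwarz--Pick lemma. On others, such as the Dirichlet space or $Q_\a$ with $0<\a<1$, boundedness restricts the symbol. The admissible symbols for $Q_\a$ were described only recently, by Hu and Zhou \cite{HZ}.

It is a basic problem to decide which spaces are of the first kind. For weighted Hardy spaces it was solved by Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR}.

\subsection{Conformally invariant spaces and bounded functions}
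For M\"obius invariant spaces the problem goes back to Arazy, Fisher and Peetre \cite{AFP}. A space that contains a non-constant function and admits every symbol must contain $H^\infty$. The conjecture that the converse holds is Problem~4 in Zhu's list \emph{Ten Open Problems}, where it is attributed to \cite{AFP}; see \cite{CHZ} for this history.

Cao, He and Zhang \cite{CHZ} have just shown that the norm continuity axiom of \cite{AFP} is incompatible with containing $H^\infty$, and that without this axiom the conjecture fails. Their example is a proper closed subspace of $\cb$ with the Bloch seminorm. Unlike $BMOA$ or $Q_\a$, it is not closed under pointwise limits of bounded sequences, and adding those limits gives $\cb$, on which all symbols act. So the example does not decide the conjecture for spaces defined by invariant integrals, and it does not suggest what the correct condition is.

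\subsection{Aims of this paper}
We work with the spaces $M(D^p_\mu)$, defined by
$$
 \sup_{\s\in Aut(\D)}\int_\D|(f\circ\s)'|^p\,d\mu<\infty .
$$
Following Aleman and Simbotin \cite{AS}, Contreras, D\'{\i}az-Madrigal and Vukoti\'c \cite{CDV} used this family to unify the theory of composition operators acting from $\cb$ into conformally invariant spaces. Our purpose is to find exactly when all composition operators act on $M(D^p_\mu)$ itself.

We assume that $\mu$ is invariant under rotations, as it is for all the classical spaces and for the $Q_K$ spaces of \cite{EW}, \cite{WZ}. No regularity is required of $\mu$. Measures that are not rotation invariant are not treated here.

\subsection{Main results}
Divide the disk into concentric annuli of equal hyperbolic width, the $n$-th lying where $1-|z|$ is about $2^{-n}$. Let $k_n$ be the mass that $(1-|z|^2)^{-p}d\mu$ gives to the $n$-th annulus (the term $k_0$ is normalized to be positive). Theorem~\ref{thm-main} gives the following answer.
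\begin{itemize}
\item If $p<2$, all composition operators are bounded on $M(D^p_\mu)$ if and only if this space is $\cb$.
\item If $p\ge2$, they are all bounded if and only if every subsequence of $k=(k_n)$ is dominated, term by term, by the convolution of $k$ with some summable sequence.
\end{itemize}
For $p\ge 2$ the space contains $H^\infty$ as soon as $k$ is bounded, which is much weaker. For instance, $BMOA$ is the only non-trivial $Q_K$ space with $\limsup_{t\to0}K(t)/t>0$ that admits all symbols (Corollary~\ref{cor-bmoa}). Examples~\ref{ex-qk} and~\ref{ex-log} are explicit spaces between $BMOA$ and $\cb$ for which the conjecture fails.

When $k$ is non-increasing and $p\ge2$, boundedness is a quick consequence of Littlewood's inequality. Theorem~\ref{thm-conv} shows that, under a doubling condition, no other spaces occur.

The idea behind the proofs is that a self-map delays the approach to the boundary, and a delay replaces $k$ by a subsequence. For necessity we realize each delay by an explicit symbol and test it on random lacunary series. For sufficiency we show that the counting measure of any symbol, along any radius, is controlled by delays. A greedy construction then combines the estimates on different radii.

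Several tools are borrowed. Linear programming duality on a dyadic tree was used for $Q_\a$ in \cite{HZ}. The layering by antichains is that of Mirsky \cite{Mi}. Inequality \eqref{second} is the second moment inequality for conditioned Brownian motion; see \cite{GV} for analytic versions.

\section{Radial spaces and their profiles}
\subsection{Notation}
We write $dA$ for normalized area measure and $dA_h=(1-|z|^2)^{-2}dA$. With $\rho(z,w)=|z-w|/|1-\overline wz|$, the Green function and the hyperbolic distance are
$$
 G(z,w)=\log\frac1{\rho(z,w)},\qquad d(z,w)=\log_2\frac{1+\rho(z,w)}{1-\rho(z,w)} .
$$
Thus $G\asymp2^{-d}$ when $d\ge1$. The circle $d(0,z)=t$ has Euclidean radius $r_t=(2^t-1)/(2^t+1)$, and $2^{-t}\le1-r_t^2\le2^{2-t}$.

Fix $1\le p<\infty$. For an analytic function $f$ and a self-map $\f$ put
$$
 f^*(z)=(1-|z|^2)|f'(z)|,\qquad \f^\#=\frac{|\f'|}{1-|\f|^2}.
$$
Let $E_t(f)$ be the mean of $(f^*)^p$ over $|z|=r_t$, and let $E(f)$ be the sequence $(E_n(f))_{n\ge0}$. Since the integral means of $f'$ increase,
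\begin{equation}\label{mono}
 E_t(f)\le 2^{p(t'-t+2)}E_{t'}(f),\qquad 0\le t\le t'.
\end{equation}
By Cauchy's formula for the Taylor coefficients $\widehat f(j)$,
\begin{equation}\label{coef}
 E_n(f)^{1/p}\ge\frac1{2\pi}\int_\T f^*(r_n\z)\,|d\z|\ge e^{-2}|\widehat f(2^n)| .
\end{equation}
Suppose that $d(0,b)=m$, $d(b,z)=t$, and that $\theta$ is the angle at $b$ of the geodesic triangle $0,b,z$. The hyperbolic law of cosines gives
\begin{equation}\label{cos}
 m+t+\log_2\Big(\frac12\sin^2\frac\theta2\Big)\le d(0,z)\le m+t .
\end{equation}

Unless stated otherwise, sequences are non-negative, indexed by $\N_0=\{0,1,\dots\}$, and extended by zero to negative indices. Inequalities between them are termwise, and
$$
 \langle y,a\rangle=\sum_ny_na_n,\qquad (c*k)_n=\sum_ic_ik_{n-i},\qquad
 \|a\|_k=\sup_{m\ge0}\sum_nk_na_{n+m}.
$$
Note that $\|a\|_{c*k}\le\|c\|_1\|a\|_k$. The constants in $\lesssim$ and $\asymp$ depend only on $p$ and on the measure $\mu$ introduced next.

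\subsection{The spaces and their profiles}
Let $\mu$ be a non-zero, rotation invariant, positive Borel measure on $\D$, and $d\nu=(1-|z|^2)^{-p}d\mu$. Put
$$
 s(f)^p=\sup_{\s\in Aut(\D)}\int_\D|(f\circ\s)'|^p\,d\mu=\sup_{\s\in Aut(\D)}\int_\D(f^*\circ\s)^p\,d\nu .
$$
The space $X=M(D^p_\mu)$ consists of the analytic $f$ with $s(f)<\infty$, normed by $(|f(0)|^p+s(f)^p)^{1/p}$. The seminorm $s$ is conformally invariant and, by Fatou's lemma, lower semicontinuous under locally uniform convergence.

\emph{We always assume that $X$ contains a non-constant function.} This forces $\mu$ to be finite. The \emph{profile} of $\mu$ is the sequence $k$ given by
$$
 k_0=1+\nu\{d(0,z)<1\},\qquad k_n=\nu\{n\le d(0,z)<n+1\},\quad n\ge1 .
$$
Every sequence with positive first term is, up to a constant factor, the profile of a measure carried by the circles $|z|=r_n$.

\begin{lem}\label{lem-norm}
We have $s(f)^p\asymp\sup_\s\langle k,E(f\circ\s)\rangle\asymp\sup_\s\|E(f\circ\s)\|_k$.
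\end{lem}
\begin{proof}
Let $n,m\in\N_0$ and $n\le t<n+1$. For $d(0,b)=m+3$ choose $\s_b\in Aut(\D)$ with $\s_b(0)=b$. Then $E_t(f\circ\s_b)$ is the mean of $(f^*)^p$ over the hyperbolic circle with center $b$ and radius $t$. By \eqref{cos}, half of this circle lies in $n+m+1\le d(0,z)\le n+m+4$. Averaging over $b$ and using \eqref{mono}, we get
\begin{equation}\label{avg}
 E_{n+m}(f)\lesssim\operatorname*{mean}_{d(0,b)=m+3}E_t(f\circ\s_b).
\end{equation}
Integration against $\nu$ gives $\sum_n\nu\{n\le d(0,z)<n+1\}E_{n+m}(f)\lesssim s(f)^p$. One of these masses is positive, so \eqref{mono} also gives $E_m(f)\lesssim s(f)^p$. Hence $\|E(f)\|_k\lesssim s(f)^p$.

On the other hand, \eqref{mono} and \eqref{avg} with $m=1$, $t=n$ yield
$$
 \int_\D(f^*)^p\,d\nu\lesssim\sum_nk_nE_{n+1}(f)\lesssim\sup_\s\langle k,E(f\circ\s)\rangle .
$$
It remains to apply both estimates to all functions $f\circ\s$.
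\end{proof}

\begin{prop}\label{prop-incl}
{\rm(a)} $X$ embeds continuously in $\cb$, and $X=\cb$ if and only if $k\in\ell^1$.

{\rm(b)} $BMOA\subset X$ if $p\ge2$ and $k\in\ell^\infty$, or if $p<2$ and $k\in\ell^{2/(2-p)}$.

{\rm(c)} If $k\le c*k'$ with $c\in\ell^1$, then $X$ contains the space with exponent $p$ and profile $k'$.
\end{prop}
\begin{proof}
Part (c), the embedding, and the sufficiency in (a) are immediate from Lemma~\ref{lem-norm}. For the necessity in (a), apply \eqref{coef} to the Bloch function $\sum z^{2^n}$. By the Littlewood--Paley identity, the means of $(f^*)^2$ over the circles $|z|=r_n$ have sum at most $C\|f-f(0)\|_{H^2}^2$. Part (b) follows from this, using $BMOA\subset\cb$ if $p\ge2$ and H\"older's inequality if $p<2$.
\end{proof}

\subsection{Profiles of some known spaces}\label{subsec-ex}
(\textbf A) The weight $(1-|z|^2)^{p-2+\a}$ gives $k_n\asymp2^{n(1-\a)}$. This covers the Besov spaces ($\a=0$, $p>1$), the spaces $Q_\a$ ($p=2$) and $\cb$ ($\a>1$). The constant profile with $p=2$ gives $BMOA$.

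(\textbf B) For a non-decreasing function $K\ge0$, the space $Q_K$ corresponds to $p=2$ and $d\mu=K(\log\frac1{|z|})\,dA$. Here $2^nK(2^{-n})\lesssim k_n\lesssim2^nK(2^{2-n})$ for $n\ge1$. By Proposition~\ref{prop-incl}(c), we may use instead the profile with $k_0=1$ and $k_n=2^nK(2^{-n})$ for $n\ge1$. For these spaces Proposition~\ref{prop-incl}(a) is due to Ess\'en and Wulan \cite{EW}.

\section{Sequences that dominate their subsequences}
Let $\ct$ be the set of strictly increasing maps $\tau\colon\N_0\to\N_0$. Equivalently, the \emph{delay} $\tau(n)-n$ is non-negative and non-decreasing. The condition that governs our problem is
\begin{equation}\tag{S}\label{S}
 \text{for each }\tau\in\ct\text{ there is }c\in\ell^1\text{ such that }k\circ\tau\le c*k .
\end{equation}
It holds if $k$ is non-increasing or summable. It implies that $k$ is bounded, because $(c*k)_n\le\|c\|_1\max_{j\le n}k_j$, while an unbounded sequence has subsequences of arbitrarily fast growth.

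For a sequence $y$, define
$$
 \kappa(y)=\sup\{\langle y,a\rangle\colon a\text{ finitely supported},\ \|a\|_k\le1\}.
$$

\begin{lem}\label{lem-dual}
$\kappa(y)\le C$ if and only if $y\le c*k$ for some $c$ with $\|c\|_1\le C$.
\end{lem}
\begin{proof}
One direction is clear. For the other, linear programming duality on the indices $0,\dots,R$ gives $c^R$ with $\|c^R\|_1\le C$ and $y_n\le(c^R*k)_n$ for $n\le R$. Take a coordinatewise convergent subsequence of $(c^R)_R$.
\end{proof}

Condition \eqref{S} improves itself: apart from a small error, one majorant works for all subsequences.

\begin{lem}\label{lem-baire}
Assume \eqref{S} and let $\e>0$. There is an integer $L\ge\|k\|_\infty$ such that the sequence $u_n=L(k_n+k_{n-1}+\dots+k_{n-L})$ has the following property. For every $\tau\in\ct$,
$$
 k\circ\tau\le u+c*k\quad\text{for some $c$ with }\|c\|_1\le\e .
$$
In particular, $\sup_\tau\kappa(k\circ\tau)<\infty$.
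\end{lem}
\begin{proof}
Write $u^L$ for $u$ and let $\ct_L=\{\tau\colon\kappa((k\circ\tau-u^L)_+)\le\e\}$. The set $\ct$ is closed in the complete metric space $\N_0^{\N_0}$. Each $\ct_L$ is closed, because $\kappa$ is a supremum of functions of finitely many coordinates. By \eqref{S} these sets cover $\ct$. By Baire's theorem, some $\ct_L$ contains all $\tau$ that agree with a fixed $\tau_0$ on $\{0,\dots,q-1\}$, for some $q\ge1$.

Let $R=\tau_0(q-1)+1$ and $j=R-q\ge0$. Given any $\tau\in\ct$, put $\tau'(n)=\tau_0(n)$ for $n<q$ and $\tau'(n)=\tau(n+j)$ for $n\ge q$. Then $\tau'\in\ct_L$. By Lemma~\ref{lem-dual} there is $c$ with $\|c\|_1\le\e$ and
$$
 k_{\tau(n)}=k_{\tau'(n-j)}\le u^L_{n-j}+(c*k)_{n-j},\qquad n\ge R .
$$
Now shift $c$ by $j$ places and replace $L$ by any integer larger than $L+R+\|k\|_\infty$. Since $k_0\ge1$, the new $u$ also covers the indices $n<R$.
\end{proof}

The sequence $c$ in Lemma~\ref{lem-dual} depends on the whole of $y$. We shall need a version whose $n$-th term depends only on $y_0,\dots,y_n$.

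\begin{lem}\label{lem-greedy}
Assume \eqref{S} and take $u$ from Lemma~\ref{lem-baire} with $\e=1/2$. Given $y$ with $\kappa(y)<\infty$, define recursively
$$
 \gamma_n=\frac1{u_0}\Big(y_n-\sum_{i<n}\gamma_iu_{n-i}\Big)_+ .
$$
Then $y\le\gamma*u$ and $\|\gamma\|_1\le2\kappa(y)$.
\end{lem}
\begin{proof}
The first claim is clear. For the second, we construct sequences $c^n\ge0$ such that
\begin{equation}\label{inv}
 y_j\le\sum_{i<n}\gamma_iu_{j-i}+(c^n*k)_j\quad(j\ge n),\qquad
 \|c^n\|_1\le\kappa(y)-\frac12\sum_{i<n}\gamma_i .
\end{equation}
Lemma~\ref{lem-dual} provides $c^0$. Suppose that $c^n$ is given. Taking $j=n$, we see that $u_0\gamma_n\le\|k\|_\infty\sum_{m\le n}c^n_m$. Since $u_0\ge\|k\|_\infty$, there are numbers $0\le\delta_m\le c^n_m$, $m\le n$, with sum $\gamma_n$.

For $m\le n$, the tail $(k_{n-m+l})_{l\ge0}$ is a subsequence of $k$. By Lemma~\ref{lem-baire} there is therefore a sequence $b^m$ with $\|b^m\|_1\le1/2$ and
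$$
 k_{j-m}\le u_{j-n}+(b^m*k)_{j-n},\qquad j\ge n .
$$
Put $c^{n+1}_l=c^n_l-\delta_l+\sum_{m\le n}\delta_mb^m_{l-n}$, where $\delta_l=0$ for $l>n$. This satisfies \eqref{inv} with $n+1$ in place of $n$.
\end{proof}

\section{Boundedness of all composition operators}
\subsection{Test functions and symbols}
For a finitely supported sequence $a$ and signs $\e_n=\pm1$, put
$$
 f_{a,\e}(z)=\sum_n\e_na_n^{1/p}z^{2^n},\qquad \Sigma(a)=\max_\e s(f_{a,\e})^p .
$$
For $m\in\Z$ let $L_m(a)=\sum_nk_na_{n+m}$. By \eqref{coef} and Lemma~\ref{lem-norm}, we have $\max_n a_n\le\|a\|_k\lesssim\Sigma(a)$. If the signs are independent and symmetric, Jensen's inequality gives
\begin{equation}\label{signs}
 \mathbb E\,E_t(f_{a,\e}\circ\f)\ge a_nE_t(\f^{2^n})
\end{equation}
for all $n$, all $t$ and every self-map $\f$. Here $\f^{2^n}$ is the pointwise power.

\begin{lem}\label{lem-lac}
$\Sigma(a)\lesssim\sup_{m\ge0}\sum_{i\in\Z}2^{-|i|/4}L_{m+i}(a)$.
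\end{lem}
\begin{proof}
Let $f=f_{a,\e}$. If $d(0,z)=x$, then $(z^{2^j})^*\lesssim2^{j-x}\exp(-2^{j-x})\lesssim2^{-|j-x|}$. Hence, by H\"older's inequality, $f^*(z)^p\lesssim\sum_ja_j2^{-|j-x|/4}$.

Let $\s\in Aut(\D)$ and $m=\lfloor d(0,\s(0))\rfloor$. On the circle with center $\s(0)$ and radius $n$, \eqref{cos} gives $2^{|x-m-n|/4}\lesssim|\sin(\theta/2)|^{-1/2}$, which is integrable in $\theta$. Thus $E_n(f\circ\s)\lesssim\sum_i2^{-|i|/4}a_{n+m+i}$, and Lemma~\ref{lem-norm} applies.
\end{proof}

Let $H(z)=(1+z)/(1-z)$. Our symbols are built from functions $P(z)=i\b+\sum_l\a_lH(\overline{\z_l}z)$, where the sum is finite, $\b$ is real, $\a_l>0$ and $\z_l\in\T$. Since $\re H(r\z)\le8(1-r)|1-\z|^{-2}$ and the cube root is subadditive,
\begin{equation}\label{third}
 \operatorname*{mean}_{|z|=r}\big(\re P(z^N)\big)^{1/3}\le C_P\min\{1,N(1-r)\}^{1/3},\qquad N\ge1 .
\end{equation}

The first construction realizes a prescribed delay.

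\begin{lem}\label{lem-delay}
There are an absolute integer $q\ge1$ and a number $\delta=\delta(p)>0$ with the following property. For each $\tau\in\ct$ and each residue class modulo $q$ there is a self-map $\f$ such that $E_{\tau(n)+q}(\f^{2^n})\ge\delta$ for all $n\ge q$ in that class.
\end{lem}
\begin{proof}
Let $q=2l$, with $l\ge2$ to be chosen. Let $n_0<n_1<\cdots$ be the integers $n\ge q$ in the class. Put $\a_j=2^{\tau(n_j)-n_j}$, $\a_{-1}=0$, $N_j=2^{\tau(n_j)-l}$, and
$$
 F(z)=\sum_{j\ge0}\frac{\a_j-\a_{j-1}}{N_j}H(z^{N_j}),\qquad \f=e^{-F}.
$$
The $\a_j$ form a non-decreasing sequence of powers of $2$, and $\a_j/N_j=2^{l-n_j}$. So the series converges locally uniformly and $\f$ is a self-map. Fix $j$, and let $g=\f^{2^{n_j}}$, $x=1/N_j$ and $x'=2^{-q}x$.

On $|z|=e^{-x}$ we have $\re H(z^{N_i})\ge\tanh(N_ix/2)\ge N_ix/3$ for $i\le j$. Hence $\re F\ge\a_jx/3$, and $|g|\le\exp(-2^l/3)$ on this circle.

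On $|z|=e^{-x'}$, by \eqref{third}, the mean of $(2^{n_j}\re F)^{1/3}$ is at most an absolute constant times
$$
 \sum_{i\le j}\big(2^{n_j}(\a_i-\a_{i-1})x'\big)^{1/3}+\sum_{i>j}2^{(n_j+l-n_i)/3}\le C\,2^{-l/3}.
$$
Here we used that the non-zero terms of the first sum come from distinct powers of $2$, and that $2^{n_j}\a_jx'=2^{-l}$. Since $1-e^{-2y}\le(2y)^{1/3}$, the mean of $|g|^2$ on this circle is at least $1-C2^{-l/3}$.

Fix $l$ so large that the means of $|g|^2$ on the two circles differ by at least $1/2$. As $\sum|\widehat g(m)|^2\le1$, we obtain
$$
 \frac12\le\sum_m|\widehat g(m)|^2(e^{-2mx'}-e^{-2mx})
 \le2x\Big(\sum_mm^2|\widehat g(m)|^2e^{-2mx'}\Big)^{1/2}.
$$
Thus the mean of $(g^*)^2$ on $|z|=e^{-x'}$ is bounded below by an absolute positive constant. Because $g^*\le1$, the mean of $(g^*)^p$ is bounded below as well. The hyperbolic radius of this circle lies between $\tau(n_j)$ and $\tau(n_j)+q$, so \eqref{mono} completes the proof.
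\end{proof}

When $p<2$, a symbol can do more: it can spread one term of a lacunary series over many annuli and increase its total size.

\begin{lem}\label{lem-spread}
Let $p<2$ and $\Lambda>0$. There are an integer $T\ge1$ and numbers $\b_0,\dots,\b_{T-1}\ge0$, with sum at least $\Lambda$, that have the following property. If $\Gamma\subset\N_0$ is a finite set whose points are at least $T$ apart, and $\iota\in\{0,1\}$, then some self-map $\f$ satisfies
$$
 E_{2n+\iota+t}(\f^{2^n})\ge\b_t,\qquad n\in\Gamma,\quad0\le t<T .
$$
\end{lem}
\begin{proof}
By a theorem of Paley (see \cite{F}), every square summable sequence has the form $(\widehat h(2^t))_{t\ge0}$ with $h\in H^\infty$. Choose $h$ with $\|h\|_\infty<1$ and $\sum|\widehat h(2^t)|^p=\infty$. Then $(1+h)/2=e^{-P_0}$ with $\re P_0>0$. By the Herglotz formula, $P_0$ is a locally uniform limit of functions $P$ as in \eqref{third}. So we can fix such a $P$ and an integer $L$ for which $g=e^{-P}$ satisfies $\sum_{t<L}|\widehat g(2^t)|^p\ge9^p\Lambda$. Let $\b_t=9^{-p}|\widehat g(2^t)|^p$ for $t<L$ and $\b_t=0$ for $t\ge L$.

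Let $T\ge L$. For non-empty $\Gamma$ put
$$
 \f(z)=\exp\Big(-\sum_{j\in\Gamma}2^{-j}P(z^{N_j})\Big),\qquad N_j=2^{2j+\iota}.
$$
For $n\in\Gamma$ we have $\f^{2^n}=g_ne^{-R}$, where $g_n(z)=g(z^{N_n})$ and $R(z)=\sum_{j\in\Gamma,\,j\ne n}2^{n-j}P(z^{N_j})$. Let $y=\re R$. On the circle $d(0,z)=2n+\iota+t$, inequality \eqref{third} gives
$$
 \operatorname{mean}y^{1/3}\le C_P\sum_{j\in\Gamma,\,j\ne n}(2\cdot2^{-|n-j|})^{1/3}\le C_P'\,2^{-T/3}.
$$
The Schwarz--Pick lemma gives $R^*\le2y$ and $g_n^*\le1$. Therefore
$$
 (\f^{2^n})^*\ge g_n^*e^{-y}-2ye^{-y}\ge g_n^*-3y^{1/3}.
$$
By \eqref{coef}, the mean of the left side over that circle is at least $e^{-2}|\widehat g(2^t)|-3C_P'2^{-T/3}$. Since $e^{-2}>1/9$, any sufficiently large $T$ will do.
\end{proof}

\subsection{An estimate for arbitrary symbols}\label{subsec-anti}
For a half-open dyadic arc $I\subset\T$ of normalized length $|I|=2^{-n}$, write $n(I)=n$ and
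$$
 Q_I=\{r_t\z\colon n\le t<n+1,\ \z\in I\}.
$$
These cells partition $\D$ and have uniformly bounded hyperbolic diameter.

Let $\f$ be a non-constant self-map with $\f(0)=0$, and put $d\la=(\f^\#)^2dA$. Littlewood's inequality states that $\sum_{\f(z')=w}G(z,z')\le G(\f(z),w)$. Together with the non-univalent change of variable \cite[Ch.~10]{Sh}, it gives
\begin{equation}\label{litt}
 \int_{\f^{-1}(Q_J)}G(z,z')\,d\la(z')\le\int_{Q_J}G(\f(z),w)\,dA_h(w)\lesssim2^{-|n(I)-n(J)|}
\end{equation}
whenever $\f(z)\in Q_I$.

Write $t(z)=\lfloor d(0,z)\rfloor$. By the Schwarz lemma, $t(z)\ge n(I)$ on $\f^{-1}(Q_I)$. We sort the points of this set by their delay $j\ge0$:
$$
 Z_{I,j}=\{z\in\f^{-1}(Q_I)\colon t(z)=n(I)+j,\ t(z)\ge1\},\qquad \pi(I,j)=2^{-j}\la(Z_{I,j}).
$$
Order $\N_0^2$ by declaring $(n,j)\prec(n',j')$ if $n<n'$ and $j\le j'$. Every finite chain lies on the graph of $n\mapsto\tau(n)-n$ for some $\tau\in\ct$. An \emph{antichain} is a set of pairwise incomparable points.

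\begin{lem}\label{lem-anti}
Let $\xi\in\T$, and let $I_n$ be the dyadic arc of length $2^{-n}$ containing $\xi$. For every finite antichain $\ca$,
$$
 \sum_{(n,j)\in\ca}\pi(I_n,j)\le C,
$$
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
The function $h=(1-|\f|^2)/|\xi-\f|^2$ is positive and harmonic, and $h(0)=1$. By Harnack's inequality, $h\asymp2^n$ on $\f^{-1}(Q_{I_n})$. Let $\la_0$ be the restriction of $\la$ to the union of the sets $Z_{I_n,j}$ with $(n,j)\in\ca$. It has compact support and bounded density. Put
$$
 V(z)=\int G(z,z')h(z')\,d\la_0(z'),\qquad W(z)=\int G(z,z')V(z')\,d\la_0(z').
$$
Since $G(0,z)\asymp2^{-n-j}$ on $Z_{I_n,j}$, the sum to be estimated is comparable to $V(0)$.

The function $V$ belongs to $C^1\cap W^{2,2}_{\rm loc}$, and
$$
 \Delta(V^2/h)=2(V/h)\Delta V+2h|\nabla(V/h)|^2\ge2\Delta W .
$$
Moreover, $V$ and $W$ are $O(1-|z|)$, while $h(z)\ge(1-|z|)/2$. So $V^2/h-2W$ is subharmonic and tends to zero at $\T$. Consequently,
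\begin{equation}\label{second}
 V(0)^2\le2W(0)=2\iint G(0,z)G(z,z')h(z')\,d\la_0(z)\,d\la_0(z').
\end{equation}
Say that $z\in Z_{I_n,j}$ and $z'\in Z_{I_{n'},j'}$. We split the double integral into two parts.

\smallskip
\underline{\it Case 1\/}: $n'\le n$. Integrate first in $z'$. By \eqref{litt}, the integral of $G(z,z')h(z')$ is at most a constant times $\sum_{n'\le n}2^{n'}2^{n'-n}\lesssim h(z)$. This part is therefore $\lesssim V(0)$.

\smallskip
\underline{\it Case 2\/}: $n<n'$. Integrate first in $z$. For each $n<n'$ that occurs in $\ca$, let $j_n$ be the least $j$ with $(n,j)\in\ca$. Since $\ca$ is an antichain, the $j_n$ are distinct and larger than $j'$. By \eqref{litt}, the integral of $G(0,z)G(z,z')$ is at most a constant times
$$
 \sum_n2^{-n-j_n}\,2^{n-n'}\le2^{-n'-j'}\lesssim G(0,z').
$$
This part is also $\lesssim V(0)$.

\smallskip
Hence $V(0)^2\lesssim V(0)$, with an absolute constant.
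\end{proof}

\subsection{The characterization}
Heins \cite{H} constructed a Blaschke product $B$ such that every analytic function bounded by one in $\D$ is a locally uniform limit of functions $B\circ\s$ with $\s\in Aut(\D)$. Fix such a $B$.

\begin{thm}\label{thm-main}
Let $1\le p<\infty$, and let $\mu$ be a non-zero rotation invariant measure with profile $k$. Suppose that $X=M(D^p_\mu)$ contains a non-constant function. The following conditions are equivalent:
\begin{itemize}
\item[(a)] Every composition operator is bounded on $X$.
\item[(b)] $C_B$ is bounded on $X$.
\item[(c)] There is $C$ such that $s(f\circ\f)\le C\,s(f)$ for all $f\in X$ and all self-maps $\f$.
\item[(d)] Either $p\ge2$ and $k$ satisfies \eqref{S}, or $p<2$ and $X=\cb$.
\end{itemize}
\end{thm}
\begin{proof}
We check that (a), (b) and (c) are equivalent, and then that (c) is equivalent to (d).

\medskip
\fbox{(c)\,$\Rightarrow$\,(a)\,$\Rightarrow$\,(b)\,$\Rightarrow$\,(c).} The first implication holds because $X$ embeds in $\cb$, so that point evaluations are bounded. The second is trivial. Given a self-map $\f$, choose automorphisms with $B\circ\s_j\to\f$. By lower semicontinuity, $s(f\circ\f)\le\liminf_j s(f\circ B\circ\s_j)=s(f\circ B)$. Applying (b) to $f-f(0)$, we obtain (c).

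\medskip
\fbox{(c)\,$\Rightarrow$\,(d).} There are three steps.

\smallskip
\underline{\it Step 1\/}: \emph{$k$ is bounded, and}
\begin{equation}\label{step1}
 \langle k\circ\tau,a\rangle\lesssim\Sigma(a)
\end{equation}
\emph{for all $\tau\in\ct$ and all finitely supported $a$.}

Composing a non-constant function in $X$ with a rescaled local inverse, we see that $z\in X$. By \eqref{coef}, Lemma~\ref{lem-norm} and (c), it follows that $k_n\lesssim s(z^{2^n})^p\lesssim s(z)^p$.

Fix a residue class modulo $q$ and take $\f$ from Lemma~\ref{lem-delay}. By \eqref{signs} and Lemma~\ref{lem-norm}, the sum of $k_{\tau(n)}a_n$ over the $n\ge q$ in that class is at most
$$
 \delta^{-1}\,\mathbb E\sum_tk_tE_{t+q}(f_{a,\e}\circ\f)\lesssim\mathbb E\,s(f_{a,\e}\circ\f)^p\lesssim\Sigma(a).
$$
The terms with $n<q$ contribute at most $q\|k\|_\infty\max a_n\lesssim\Sigma(a)$. Adding over the $q$ classes gives \eqref{step1}.

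\smallskip
\underline{\it Step 2\/}: \emph{$\Sigma(a)\lesssim\|a\|_k$, and \eqref{S} holds.}

Let $L^*(a)=\sup_{m\in\Z}L_m(a)$, which is finite since $k$ is bounded. We have $L_m(a)\lesssim\Sigma(a)$ for all $m$: for $m\ge0$ this was noted before Lemma~\ref{lem-lac}, and for $m<0$ it is \eqref{step1} with $\tau(n)=n-m$. By Lemma~\ref{lem-lac}, for every integer $R\ge1$,
$$
 L^*(a)\lesssim\Sigma(a)\lesssim\sup_{m\ge-R}L_m(a)+2^{-R/4}L^*(a).
$$
Fix $R$, independent of $a$, so large that the last term can be absorbed. Apply the result to $a'=(a_{n+R})_{n\ge0}$. Since $L_m(a')\le L_{m+R}(a)$, we get $L^*(a')\lesssim\|a\|_k$. Therefore
$$
 \Sigma(a)\lesssim L^*(a)\le L^*(a')+R\|k\|_\infty\max a_n\lesssim\|a\|_k .
$$
Now \eqref{step1} says that $\kappa(k\circ\tau)\lesssim1$, and \eqref{S} follows from Lemma~\ref{lem-dual}.

\smallskip
\underline{\it Step 3\/}: \emph{if $p<2$, then $k$ is summable.}

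Suppose that $\Omega_N=k_0+\dots+k_N\to\infty$. Given $\Lambda$, take $T$ and $\b_t$ from Lemma~\ref{lem-spread}, and let $\Gamma$ be as in that lemma. For fixed $\iota$, the radii $2n+\iota+t$ appearing there are distinct. So \eqref{signs} with $a=\chi_\Gamma$, together with (c) and Step~2, gives
\begin{equation}\label{gain}
 \sum_{\iota=0}^1\sum_{n\in\Gamma}\sum_{t<T}\b_tk_{2n+\iota+t}\le C_1\|\chi_\Gamma\|_k ,
\end{equation}
where $C_1$ does not depend on $\Lambda$, $T$ or $\Gamma$.

We choose $\Gamma$ so that all its translates receive a small share of $k$. Write $\|x\|$ for the distance from $x$ to $\Z$. The set of $\theta\in[0,1]$ such that $\|j\theta\|\ge1/(4T)$ for $1\le j\le T$ has measure at least $1/2$. By Parseval's identity,
$$
 Y(\theta)=\sum_{j=1}^T\Big|\sum_{n\le N}k_ne^{2\pi ijn\theta}\Big|
 \quad\text{satisfies}\quad\int_0^1Y\,d\theta\le T(\|k\|_\infty\Omega_N)^{1/2}.
$$
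For large $N$ we can thus fix $\theta$ in that set with $Y(\theta)\le\Omega_N$. For $x\in[0,1]$ let
$$
 \Gamma_x=\{0\le n\le N\colon\|n\theta+x\|<1/(8T)\}.
$$
The points of $\Gamma_x$ are more than $T$ apart. The Fej\'er kernel $\Phi(v)=\sum_{|j|<T}(1-|j|/T)e^{2\pi ijv}$ is non-negative, and it is at least $T/3$ for $\|v\|\le1/(2T)$. Hence, for all $m\ge0$,
$$
 \sum_nk_n\chi_{\Gamma_x}(n+m)\le\frac3T\sum_{n\le N}k_n\Phi(n\theta+m\theta+x)\le\frac3T\big(\Omega_N+2Y(\theta)\big)\le\frac{9\Omega_N}T .
$$
Each $n\le N$ belongs to $\Gamma_x$ for a set of $x$ of measure $1/(4T)$. Integrating \eqref{gain} in $x$, we obtain
$$
 \frac{\Lambda}{4T}(\Omega_N-\Omega_T)\le\frac{9C_1\Omega_N}{T}.
$$
Letting $N\to\infty$ gives $\Lambda\le36C_1$, which is absurd since $\Lambda$ was arbitrary. So $k\in\ell^1$, and $X=\cb$ by Proposition~\ref{prop-incl}.

\medskip
\fbox{(d)\,$\Rightarrow$\,(c).} If $X=\cb$, then $k\in\ell^1$ and $s(f)\asymp\sup f^*$, so the Schwarz--Pick lemma applies. Assume now that $p\ge2$ and that \eqref{S} holds. By Lemma~\ref{lem-norm} and conformal invariance, it suffices to prove
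\begin{equation}\label{goal}
 \langle k,E(f\circ\f)\rangle\lesssim s(f)^p
\end{equation}
for non-constant self-maps with $\f(0)=0$. We use the notation of Subsection~\ref{subsec-anti}.

\smallskip
\underline{\it Step 1\/}: \emph{reduction to a dyadic sum.} The term $k_0E_0(f\circ\f)\le k_0|f'(0)|^p$ is harmless. Since $(1-|z|^2)\f^\#\le1$ and $p\ge2$,
$$
 ((f\circ\f)^*)^p\,dA_h\le(f^*\circ\f)^p\,d\la .
$$
By \eqref{mono}, it follows that $E_t(f\circ\f)\lesssim2^{-t}\int_{\{t(z)=t\}}(f^*\circ\f)^p\,d\la$ for integers $t\ge1$. Put
$$
 A_J=\sup_{Q_J}(f^*)^p,\qquad y_J=\sum_{j\ge0}\pi(J,j)\,k_{n(J)+j}.
$$
Then
\begin{equation}\label{dyadic}
 \sum_{t\ge1}k_tE_t(f\circ\f)\lesssim\sum_J|J|\,y_JA_J .
\end{equation}

\smallskip
\underline{\it Step 2\/}: \emph{for every $\xi\in\T$, the sequence $y^\xi=(y_{I_n})_n$ satisfies $\kappa(y^\xi)\lesssim1$.}

Let $a$ be finitely supported with $\|a\|_k\le1$. Give the point $x=(n,j)$ the weight $\omega(x)=k_{n+j}a_n$, and write $\pi(x)=\pi(I_n,j)$. Fix a finite set $\mathcal P\subset\N_0^2$. For $x\in\mathcal P$, let $\Psi(x)$ be the greatest total weight of a chain in $\mathcal P$ whose largest element is $x$. The weight of any chain is at most $\langle k\circ\tau,a\rangle$ for some $\tau\in\ct$. So $\max\Psi\lesssim1$ by Lemma~\ref{lem-baire}.

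If $x\prec x'$, then $\Psi(x)\le\Psi(x')-\omega(x')$. Hence each set
$$
 \ca_v=\{x\in\mathcal P\colon\Psi(x)-\omega(x)<v\le\Psi(x)\}
$$
is an antichain. By Lemma~\ref{lem-anti},
$$
 \sum_{x\in\mathcal P}\pi(x)\omega(x)=\int_0^{\max\Psi}\sum_{x\in\ca_v}\pi(x)\,dv\lesssim1 .
$$
Letting $\mathcal P$ increase to $\N_0^2$, we obtain $\langle y^\xi,a\rangle\lesssim1$.

\smallskip
\underline{\it Step 3\/}: \emph{summation over the radii.} Apply Lemma~\ref{lem-greedy} to each $y^\xi$. The resulting number $\gamma_n$ depends only on $y_{I_0},\dots,y_{I_n}$, hence only on the arc $I_n$. We denote it by $\gamma_{I_n}$. Then
\begin{equation}\label{cover}
 y_J\le\sum_{I\supset J}\gamma_Iu_{n(J)-n(I)},\qquad
 \sum_I|I|\gamma_I=\frac1{2\pi}\int_\T\sum_{I\ni\xi}\gamma_I\,|d\xi|\lesssim1 .
\end{equation}

Fix $I$ and an automorphism $\s$ with $\s(0)\in Q_I$. Consider the arcs $J\subset I$ with $|J|=2^{-n}|I|$. The hyperbolic $1$-neighborhoods of their cells have bounded overlap. They lie in the annulus $|d(\s(0),w)-n|\le n_0$, where $n_0$ is an absolute integer. By the subharmonicity of $|f'|^p$ and by \eqref{mono}, the sum of $A_J$ over these arcs is $\lesssim2^nE_{n+n_0}(f\circ\s)$. Since $u$ is a finite combination of shifts of $k$, Lemma~\ref{lem-norm} gives
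$$
 \sum_{J\subset I}\frac{|J|}{|I|}\,u_{n(J)-n(I)}A_J\lesssim\sum_nu_nE_{n+n_0}(f\circ\s)\lesssim s(f)^p .
$$
Combining this with \eqref{cover}, we get $\sum_J|J|y_JA_J\lesssim s(f)^p\sum_I|I|\gamma_I\lesssim s(f)^p$. In view of \eqref{dyadic}, this proves \eqref{goal}.
\end{proof}

\subsection{Spaces that contain all bounded functions}
If the profile does not tend to zero, only one space survives for each $p\ge2$.

\begin{cor}\label{cor-bmoa}
Let $p\ge2$ and $\limsup k_n>0$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] Every composition operator is bounded on $X$.
\item[(b)] $k$ is bounded and $\inf_n(k_n+\dots+k_{n+L})>0$ for some $L$.
\item[(c)] $X$ is the space with constant profile, which is $BMOA$ when $p=2$.
\end{itemize}
\end{cor}
\begin{proof}
Assume (a). Then $k$ is bounded, and \eqref{S} applied to a subsequence bounded away from zero gives $c\in\ell^1$ with $c*k\ge1$. Choose $L$ with $\|k\|_\infty\sum_{i>L}c_i\le1/2$. Then $\sum_{i\le L}c_ik_{n-i}\ge1/2$ for all $n$, which gives (b). Proposition~\ref{prop-incl}(c), used in both directions, shows that (b) implies (c). Finally, constant sequences satisfy \eqref{S}, so (c) implies (a).
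\end{proof}

\begin{ex}\label{ex-qk}
Let $K(t)=2^{-j^2}$ for $2^{-j^2}\le t<2^{-(j-1)^2}$, $j\ge1$, and $K(t)=1$ for $t\ge1$. Then $BMOA\subset Q_K\subset\cb$, but $C_B$ is not bounded on $Q_K$.

Indeed, by Subsection~\ref{subsec-ex} we may take $k_n=2^{n-j^2}$ for $(j-1)^2<n\le j^2$. This sequence is bounded and equals $1$ at the squares, but it violates condition {\rm(b)} of Corollary~\ref{cor-bmoa}.
\end{ex}

For $p<2$ even smooth monotone weights give counterexamples.

\begin{ex}\label{ex-log}
Let $d\mu=(1-|z|^2)^{p-1}\big(\log\frac e{1-|z|}\big)^{-\b}dA$, so that $k_n\asymp(n+1)^{-\b}$. If $1-p/2<\b\le1$ and $\b\ge0$, then $BMOA\subset X\subsetneq\cb$ by Proposition~\ref{prop-incl}. All composition operators are bounded on $X$ if $p\ge2$, while $C_B$ is unbounded if $p<2$.
\end{ex}

\section{A converse to the subordination principle}
A non-increasing profile corresponds, for $p=2$, to a space $Q_K$ with $K(t)/t$ non-decreasing. Such a $K$ is superadditive, and Littlewood's inequality gives at once
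$$
 \sum_{\f(z')=w}K(G(z,z'))\le K(G(\f(z),w)).
$$
This is the classical reason for automatic boundedness. We now show that it is the only reason when $k$ is doubling on average. The hypothesis concerns only sums over dyadic blocks of indices, so $k$ may oscillate arbitrarily within each block. We make no claim that it can be omitted.

\begin{thm}\label{thm-conv}
Let $p\ge2$. Suppose that the sums $b_j=\sum_{2^j\le n<2^{j+1}}k_n$ satisfy $b_j\le Cb_{j+1}$ for all large $j$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] Every composition operator is bounded on $X$.
\item[(b)] $X$ coincides with a space $M(D^p_{\mu'})$ whose profile is non-increasing.
\end{itemize}
\end{thm}
\begin{proof}
\fbox{(b)\,$\Rightarrow$\,(a)} follows from Theorem~\ref{thm-main}.

\medskip
\fbox{(a)\,$\Rightarrow$\,(b).} By Theorem~\ref{thm-main}, \eqref{S} holds. We may assume that $k\notin\ell^1$, since otherwise $X=\cb$. Let $j(n)=\lfloor\log_2n\rfloor$ for $n\ge1$, $j(0)=0$, and
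$$
 w_n=\sup_{i>j(n)}2^{-i}b_i .
$$
This sequence is positive, bounded and non-increasing. By the hypothesis, $w_{\lfloor n/4\rfloor}\lesssim w_n$. In view of Lemma~\ref{lem-norm}, it suffices to prove that $\|a\|_w\asymp\|a\|_k$ for finitely supported $a$.

\smallskip
\underline{\it Step 1\/}: $\|a\|_w\lesssim\|a\|_k$. Let $i(n)$ be the least $i>j(n)$ with $2^{-i}b_i\ge w_n/2$. It is non-decreasing in $n$. Hence $\tau_v(n)=n+\lfloor v\,2^{i(n)+1}\rfloor$ defines an element of $\ct$ for each $v\in[0,1)$. As $v$ varies, $\tau_v(n)$ is uniformly distributed over $2^{i(n)+1}$ consecutive integers, which include the block $[2^{i(n)},2^{i(n)+1})$. Therefore $\int_0^1k_{\tau_v(n)}\,dv\ge w_n/4$, and Lemma~\ref{lem-baire} gives $\langle w,a\rangle\lesssim\|a\|_k$. Apply this to the sequences $(a_{n+m})_{n\ge0}$, $m\ge0$.

\smallskip
\underline{\it Step 2\/}: $\|a\|_k\lesssim\|a\|_w$. Let $\Lambda_R<\infty$ be the best constant in this inequality for sequences supported in $[0,R]$. Take such an $a$, supported moreover in one residue class modulo $4$. For $1/4\le v\le1/2$, form $a^v$ by moving each $a_n$ to the position $\lfloor vn\rfloor$. On the residue class this map is injective and $n-\lfloor vn\rfloor$ is non-decreasing. So $\langle k,a\rangle=\langle k\circ\tau,a^v\rangle$ for some $\tau\in\ct$.

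If $\lfloor vn\rfloor\ge m\ge0$ and $m'=\lceil m/v\rceil$, then $n\ge m'$ and $\lfloor vn\rfloor-m\ge\lfloor(n-m')/4\rfloor$. It follows that $\|a^v\|_w\le C_2\|a\|_w$, where $C_2$ depends only on $w$. Apply Lemma~\ref{lem-baire} with $\e=1/(8C_2)$. This gives
$$
 \langle k,a\rangle\le\langle u,a^v\rangle+\e\|a^v\|_k\le\sum_nu_{\lfloor vn\rfloor}a_n+\frac18\Lambda_R\|a\|_w .
$$
For large $n$, the mean of $u_{\lfloor vn\rfloor}$ over $v\in[1/4,1/2]$ is
$$
 \lesssim\frac1n\sum_{n/8\le l\le n/2}k_l\lesssim w_n,
$$
by the hypothesis on $b_j$. The bound by $w_n$ also holds for the remaining $n$, because $w>0$.

Now average in $v$, add over the four residue classes, and apply the result to the sequences $(a_{n+m})_{n\ge0}$. We obtain $\Lambda_R\le C_3+\Lambda_R/2$ with $C_3$ independent of $R$. Thus $\Lambda_R\le2C_3$ for all $R$.
\end{proof}

\end{document}
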